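\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
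\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}

\title{On the Essential Dimension of Principal Bundles over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group and $X$ a curve of genus $g\ge 2$ over a field of characteristic zero. We prove that the essential dimension of each component of the stack of $G$-bundles on $X$ is attained at its generic gerbe. For split semisimple $G$ we compute the essential dimension of the stack at every prime, and the essential dimension itself when the centre has prime power order. This covers all split simple groups outside type $A$. The curve need not have a rational point, and the answer depends on it only through $g$ and $\gcd(g-1,\ind X)$.
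\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\ge 2$ over a field $k$ of characteristic $0$. Let $G$ be a connected reductive group over $k$ with centre $Z$. The subject of this paper is the essential dimension of the stack $\Bun_G$ of principal $G$-bundles on $X$. The main results are \ref{t:generic} and \ref{t:formula}.

Earlier work concerns particular classical groups. Dhillon and Lemire \cite{DL} gave upper bounds for $\SL_n$. Biswas, Dhillon and Hoffmann \cite{BDH} proved for $\GL_n$ that the essential dimension is attained at the generic gerbe. Dhillon and Roy Chowdhury \cite{DR} gave a formula for $\Sp_{2r}$, using an index computed in \cite{BCD}. The difficulty lies with bundles whose automorphism group is not reductive, since the genericity theorems of \cite{BRV,RV} do not reach them. In \cite{BDH,DR} such bundles are studied through modules, or hermitian modules, over an endomorphism algebra.

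From these two papers we take the division of the problem into a field of moduli and a residual gerbe, and the use of nilpotent endomorphisms to bound the former. We do not use modules. Suppose that $G$ is adjoint. Let $H$ be a Levi factor of the automorphism group of a bundle and $C$ its centraliser in $G$. We show in \ref{p:moduli} that the field of moduli has transcendence degree at most $(g-1)\dim C+\dim Z(H)$. We show in \ref{p:residual} that the residual gerbe has essential dimension at most $(g-1)(\dim G-\dim C)-\dim Z(H)$. The two bounds add up to $\dim\Bun_G$. The second is the main new step. It comes from a generically free representation of $H$ that descends to the gerbe by Riemann--Roch.

We recall the definitions, which go back to \cite{BuR,BF,BRV}. Let $\fX$ be an algebraic stack over $k$ and $x$ an object over a field $K\supseteq k$. Then $\ed_k(x)$ is the least transcendence degree over $k$ of an intermediate field to which $x$ descends. For a prime $p$, the number $\ed_k(x;p)$ is the minimum of $\ed_k(x_{K'})$ over finite extensions $K'/K$ of degree prime to $p$. The suprema over all $K$ and $x$ are written $\ed_k\fX$ and $\ed_k(\fX;p)$.

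For a $G/Z$-torsor $P$ over a field $K\supseteq k$, the liftings of $P$ to a $G$-torsor form a $Z$-gerbe $[P/G]$. Let $\ed_k(G,Z)$ be the supremum of $\ed_K[P/G]$ over all $K$ and $P$. This number does not involve the curve. Our first result is:

\begin{thmA}
Let $\fB$ be a connected component of $\Bun_G$, with generic gerbe $\sG$ over the field $F$. Then $\sG$ is banded by $Z$ and
\[ \ed_k\fB=(g-1)\dim G+\dim Z+\ed_F\sG . \]
In particular $\ed_k\fB=(g-1)\dim G$ if $G$ is adjoint. If $X(k)\ne\emptyset$, then
\[ \ed_k\Bun_G=(g-1)\dim G+\dim Z+\ed_k(G,Z). \]
\end{thmA}

To obtain numbers, suppose that $G$ is split. Let $Z[p]\cong\mu_p^s$ be the $p$-torsion of $Z$. For a character $\chi$ of $Z[p]$, let $n(\chi)$ be the greatest common divisor of the dimensions of the representations of $G$ on which $Z[p]$ acts through $\chi$. Put
\[ m(G;p)=\min_B\sum_{\chi\in B}n(\chi),\qquad e=\gcd(g-1,\ind X). \]
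Here $B$ runs over the $\mathbb F_p$-bases of the character group of $Z[p]$, and $\ind X$ is the greatest common divisor of the degrees of the closed points of $X$. Thus $e=1$ if $X$ has a rational point. We write $a_p$ for the largest power of $p$ dividing an integer $a$.

\begin{thmB}
Let $G$ be split semisimple. For every prime $p$,
\[ \ed_k(\Bun_G;p)=(g-1)\dim G+e_p\,m(G;p). \]
If the order of $Z$ is a power of $p$, then $\ed_k\Bun_G$ has the same value.
\end{thmB}

The numbers $n(\chi)$ for simple groups can be read off from Merkurjev's tables \cite{Me}. The excess $\ed_k\Bun_G-(g-1)\dim G$ is therefore as follows, where $r\ge4$ in type $D_r$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G & \ed_k\Bun_G-(g-1)\dim G\\ \hline
\text{adjoint, including } \SO_{2r+1},\ G_2,\ F_4,\ E_8 & 0\\
\SL_n/\mu_d,\quad n/d=p^a>1 & p^a e_p\\
\Sp_{2r},\ \SO_{2r} & (2r)_2\,e_2\\
\Spin_{2r+1} & 2^r e_2\\
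\Spin_{2r}\ (r\text{ odd}),\ \mathrm{HSpin}_{2r}\ (r\text{ even}) & 2^{r-1}e_2\\
\Spin_{2r}\ (r\text{ even}) & \bigl(2^{r-1}+(2r)_2\bigr)e_2\\
E_6\text{ simply connected} & 27e_3\\
E_7\text{ simply connected} & 8e_2
\end{array}
\]

For $\Sp_{2r}$ and odd $e$ this is the formula of \cite{DR}. That formula is stated for all curves, but its proof uses a rational point, and it needs the correction factor $e_2$. For example, the real curve $x^4+y^4+z^4=0$ has $g=3$ and $e=2$, so $\ed_{\mathbb R}\Bun_{\Sp_2}$ is $10$ rather than $8$.

When the order of $Z$ has several prime factors, we only show that the excess lies between $\max_p e_p\,m(G;p)$ and $\sum_p e_p\,m(G;p)$. We have not determined it. By \ref{c:examples}, doing so for $\SL_n$ on a pointed curve is equivalent to finding the largest canonical dimension of a Severi--Brauer variety of dimension $n-1$. This is the subject of a conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}.

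Section 2 contains the group theory. In section 3 we bound the dimension of a stack of bundles with a nilpotent section. Section 4 collects what we need about gerbes. Section 5 studies ranks of sheaves on $\Bun_G$, and the number $e$ enters there. The theorems are proved in section 6.

Characteristic $0$ is used for Levi decompositions, complete reducibility, the Jacobson--Morozov theorem and the cohomology of unipotent groups. The hypothesis on the genus is needed, as genericity fails for vector bundles on elliptic curves \cite{BDH}.

\section*{Notation}

\begin{tabular}{cl}
$k$, $X$, $g$ & The field, the curve and its genus, as above.\\
$\Omega$ & An algebraically closed field containing the algebraic closure $\bar k$.\\
$\fg,\fh,\fc,\fu,\ft$ & The Lie algebras of groups $G,H,C,U,T$.\\
$H^0$, $Z(H)$, $\widehat H$ & The identity component, centre and character group of $H$.\\
$E(V)$ & The vector bundle associated with a bundle $E$ and a representation $V$.\\
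$\Bun^0_G$ & The component of $\Bun_G$ containing the trivial bundle.\\
$k(x)$ & The field of moduli of a point $x$ of a stack, see \ref{s:points}.\\
$i_{\sG}(\chi)$ & The gcd of the ranks of vector bundles of weight $\chi$ on $\sG$, see \ref{s:diag}.
\end{tabular}

\medskip
From now on reductive groups need not be connected. We call $G$ \emph{adjoint} if $\fg$ is semisimple and $G$ acts faithfully on $\fg$. Stacks are algebraic, quasi-separated and locally of finite type over a field, with affine automorphism groups. For reductive $G$ the stack $\Bun_G$ is smooth of pure dimension $(g-1)\dim G$.

\section{Reductive groups of automorphisms}

\subsection{Rigidity.}\label{s:rigid}

We use the following fact \cite[A.8.10]{CGP}. Let a smooth affine group scheme over a $\bar k$-variety $S$ act on a smooth separated $S$-scheme. If its fibres are reductive and its coordinate ring is a free $\sO_S$-module, then the fixed point scheme is smooth over $S$. The next lemma is a well-known consequence.

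\begin{lemma}\label{l:rigid}
Let $G$ be a linear algebraic group over $\bar k$. Every reductive subgroup $H\subseteq G_\Omega$ is conjugate to a subgroup defined over $\bar k$.
\end{lemma}

\begin{proof}
The group $H$ comes from a closed subgroup scheme $\mathscr H\subseteq G_S$, where $S$ is the spectrum of a finitely generated $\bar k$-subalgebra of $\Omega$. After shrinking $S$, it is smooth with free coordinate ring, and its geometric fibres are reductive, with the same dimension and number of components as $H$. Let $H_0$ be the fibre at a $\bar k$-point. The fixed scheme of $\mathscr H$ on $(G/H_0)\times S$ is nonempty and smooth over $S$, so it dominates $S$. Hence $H$ is conjugate to a subgroup of $(H_0)_\Omega$. Comparing dimensions and numbers of components, this subgroup is all of $(H_0)_\Omega$.
\end{proof}

\subsection{Reduction to a centraliser.}\label{s:levi}

Let $G$ be reductive and let $E$ be a $G$-bundle on $X_\Omega$. Its automorphism group is a linear algebraic group with Lie algebra $H^0(X_\Omega,E(\fg))$. Choose a Levi decomposition
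\[ \Aut(E)=U\rtimes H, \]
with $U$ unipotent and $H$ reductive. A point $q\in E(\Omega)$ gives a homomorphism $\rho_q:H\to G_\Omega$ by the rule $h(q)=q\rho_q(h)$. Moving $q$ in its fibre replaces $\rho_q$ by an arbitrary conjugate. Fix $q$, put $\rho=\rho_q$, and let $C$ be the centraliser of $\rho(H)$ in $G_\Omega$. It is reductive \cite[A.8.12]{CGP}. For a maximal torus in place of $H$, the following reduction is that of \cite{BBN}.

\begin{lemma}\label{l:reduction}
The locus $E_C=\{q'\in E:\rho_{q'}=\rho\}$ is a reduction of $E$ to $C$. The map $\rho$ is injective, and $Z(C)^0\subseteq\rho(Z(H))$.
\end{lemma}

\begin{proof}
For any homomorphism $\sigma:H\to G_\Omega$, the locus $\{\rho_{q'}=\sigma\}$ is the fixed scheme of the action $h*q'=h(q')\sigma(h)^{-1}$. It is smooth over $X_\Omega$, so its image is open. As $\sigma$ runs over the conjugacy classes, these images partition the curve. Only one of them can be nonempty. Thus $E_C\to X_\Omega$ is smooth and surjective, and it is a torsor under $C$. An element of $\ker\rho$ fixes $E_C$ pointwise, so it is trivial.

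Right translation by $c\in Z(C)$ is an automorphism of $E_C$. It extends to an automorphism $a_c$ of $E$ commuting with $H$. The centraliser of $H$ in $\Aut(E)$ is $U^H\times Z(H)$. So $c\mapsto a_c$ sends the torus $Z(C)^0$ into $Z(H)$, and $\rho(a_c)=c$.
\end{proof}

We identify $H$ with $\rho(H)$. As a representation of $H\times C$ we have $\fg=\bigoplus_V V\otimes M_V$, where $V$ runs over the irreducible representations of $H$ occurring in $\fg$. Hence, equivariantly for $H$,
\begin{equation}\label{e:isotypic}
E(\fg)=\bigoplus_V V\otimes E_C(M_V).
\end{equation}
Put $r_V=\dim M_V$ and $d_V=\deg E_C(M_V)$.

\begin{lemma}\label{l:slope}
There are a cocharacter $\nu$ of $Z(H)$ and an integer $N>0$ such that $\nu$ acts on each $V$ in \eqref{e:isotypic} with weight $Nd_V/r_V$.
\end{lemma}

\begin{proof}
Let $S=Z(C)^0$. Its cocharacters are the cocharacters of the radical of $C^0$ that are invariant under $C/C^0$. By averaging over $C/C^0$, a character of $C$ that is trivial on $S$ is trivial on this radical, and so has finite order. Thus $\widehat C\otimes\QQ\to\widehat S\otimes\QQ$ is injective. It follows that there are a cocharacter $\nu$ of $S$ and $N>0$ with $N\deg E_C(\psi)=\langle\psi,\nu\rangle$ for all $\psi\in\widehat C$.

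By \ref{l:reduction}, $\nu$ is a cocharacter of $Z(H)$. So it acts on $V$, and on the subspace $V\otimes M_V$ of $\fg$, with a single weight $j$. As a cocharacter of $C$ it therefore acts on $M_V$ with weight $j$. Taking $\psi=\det M_V$ gives $Nd_V=jr_V$.
\end{proof}

\subsection{A generically free representation.}

A cocharacter $\nu$ of $G$ gives a decomposition $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ according to the sign of the weight.

\begin{lemma}\label{l:free}
Let $G$ be adjoint over $\Omega$, and let $H$ be a closed subgroup centralising $\nu$. Then $H$ acts generically freely on $\fg_0\oplus\fg_+\oplus\fh$.
\end{lemma}

\begin{proof}
We use twice that for a diagonalisable group acting on an irreducible variety, the stabiliser of a general point is the kernel of the action.

Let $L$ be the centraliser of $\nu$ in $G^0$. It is connected reductive with Lie algebra $\fg_0$, and a maximal torus $T$ of $L$ is maximal in $G^0$. Let $x_0\in\ft$ be general. An element of $G$ fixing $x_0$ normalises $\ft$. It then fixes $\ft$ pointwise, because the normaliser acts on $\ft$ through a finite group. An automorphism of $\fg$ fixing $\ft$ pointwise comes from $T$. As $G$ is adjoint, the stabiliser of $x_0$ in $G$ is $T$.

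Let $N\subseteq H\cap L$ be the kernel of the action of $L$ on $L/(H\cap L)$. Restricting this action to $T$ shows that $T\cap l^{-1}Hl\subseteq N$ for general $l\in L$. Since $N$ is normal in $L$, the stabiliser $H_x=H\cap lTl^{-1}$ of $x=\Ad(l)x_0$ is a diagonalisable subgroup of $N$. These points $x$ are dense in $\fg_0$.

Suppose that $h\in H_x$ acts trivially on $\fg_+\oplus\fh$. It acts trivially on $\Lie N\subseteq\fh$, and also on $\fg_0/\Lie N$ because $h\in N$ and $N$ is normal. Being semisimple, it acts trivially on $\fg_0$. It acts trivially on $\fg_-\cong\fg_+^\vee$ too, so $h=1$. Hence $H_x$ acts faithfully, and so generically freely, on $\fg_+\oplus\fh$. The constructible set of points of $\fg_0\oplus\fg_+\oplus\fh$ with trivial stabiliser is therefore dense.
\end{proof}

\section{Stacks of nilpotent sections}

\subsection{Points of stacks.}\label{s:points}

A point $x$ of a stack $\fX$ over $k$ has a residual gerbe $\sG_x\hookrightarrow\fX$. This is a gerbe of finite type over a field $k(x)$, the field of moduli, and every object representing $x$ factors through it \cite[\S11]{LMB}. The closure of $x$ has dimension
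\begin{equation}\label{e:dim}
d(x)=\trdeg_k k(x)-\dim\Aut(x).
\end{equation}
Let $f:\fX'\to\fX$ be representable. If $f(x')=x$, then $d(x')\ge d(x)$ by \eqref{e:dim}. If a geometric fibre over $x$ has dimension at least $m$, then some $x'$ over $x$ has $d(x')\ge d(x)+m$. Indeed, $\fX'\times_{\fX}\sG_x$ has dimension at least $m-\dim\Aut(x)$ over $k(x)$.

\subsection{Filtrations attached to nilpotent elements.}

For the rest of this section $k$ is algebraically closed and $C$ is a reductive group over $k$. Its Lie algebra carries a nondegenerate $C$-invariant symmetric form and has finitely many nilpotent orbits.

Let $n\in\fc$ be nilpotent. The Jacobson--Morozov theorem gives a grading $\fc=\bigoplus\fc_i$ with $n\in\fc_2$, trivial if $n=0$. The filtration $\fc_{\ge i}$ depends only on $n$. Let $P$ be its stabiliser in $C$. The following facts are standard consequences of $\mathfrak{sl}_2$-theory, see \cite[Chapter 3]{CM}.
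\begin{enumerate}
\item $P$ contains the centraliser of $n$, its Lie algebra is $\fc_{\ge0}$, and $C/P$ is projective.
\item $[n,\fc_{\ge0}]=\fc_{\ge2}$, so the orbit $P\cdot n$ is open in $\fc_{\ge2}$.
\item The form makes $\fc_i$ dual to $\fc_{-i}$, and $[n,-]:\fc_{-1}\to\fc_1$ is bijective.
\end{enumerate}

\subsection{The dimension bound.}

Let $\Nil_C$ be the stack of pairs $(E,\theta)$, where $E$ is a $C$-bundle on $X$ and $\theta$ is a section of $E(\fc)$ with values in the nilpotent cone. It is affine and of finite type over $\Bun_C$. The next proof extends the calculation of \cite[\S4]{DR} for the symplectic group. See \cite[\S6]{BDH} for vector bundles and \cite{Gi} for the analogous bound on the global nilpotent cone.

\begin{proposition}\label{p:nil}
We have $\dim\Nil_C\le(g-1)\dim C$.
\end{proposition}

\begin{proof}
For nilpotent $n$, let $\Nil_C^n$ be the stack of pairs $(E_P,\theta)$, where $E_P$ is a $P$-bundle and $\theta$ is a section of $E_P(\fc_{\ge2})$ that takes values in $P\cdot n$ at the generic point of the curve. The last condition is open.

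The representable morphisms $\Nil_C^n\to\Nil_C$ are jointly surjective. To see this, let $(E,\theta)$ be an $\Omega$-point. On a dense open subset of $X_\Omega$ the section $\theta$ lies in one orbit $C\cdot n$. By (1) it defines there a section of $E/P$, which extends to $X_\Omega$. For the resulting reduction, $\theta$ lies in the subbundle $E_P(\fc_{\ge2})$ generically, hence everywhere. By \ref{s:points} it now suffices to bound $\dim\Nil_C^n$.

The infinitesimal automorphisms and the first order deformations of a pair $(E_P,\theta)$ are the hypercohomology groups $\mathbb H^0$ and $\mathbb H^1$ of
\[ K^\bullet=\bigl[E_P(\fc_{\ge0})\xrightarrow{[\theta,-]}E_P(\fc_{\ge2})\bigr], \]
see \cite{BiR}. By (2) the cokernel is torsion, so $\mathbb H^2=0$. Write $\sV_i=E_P(\fc_{\ge i}/\fc_{\ge i+1})$. The dimension of the stack at $(E_P,\theta)$ is at most
\[ \dim\mathbb H^1-\dim\mathbb H^0=-\chi(K^\bullet)=(g-1)(\dim\fc_0+\dim\fc_1)-\deg\sV_0-\deg\sV_1 . \]
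By (3), $\sV_0$ is self-dual, and $\theta$ gives an injection $\sV_1^\vee\cong\sV_{-1}\to\sV_1$. Hence $\deg\sV_0=0$ and $\deg\sV_1\ge0$.
\end{proof}

\begin{corollary}\label{c:nil}
Let $E$ be a $C$-bundle on $X_\Omega$, and let $\mathfrak v\subseteq H^0(X_\Omega,E(\fc))$ be a linear subspace of nilpotent sections. Then
\[ \trdeg_k k(E)\le(g-1)\dim C+h^0(E(\fc))-\dim\mathfrak v . \]
\end{corollary}

\begin{proof}
The fibre of $\Nil_C\to\Bun_C$ over $E$ contains $\mathfrak v$. So $d(E)+\dim\mathfrak v\le(g-1)\dim C$ by \ref{s:points} and \ref{p:nil}. Now use \eqref{e:dim}.
\end{proof}

\section{Gerbes}

In this section $K$ is a field of characteristic $0$. We use two general facts \cite[2.8, 3.2]{BRV}. Essential dimension does not increase when the base field is extended. If $\fX\to\fY$ is representable with fibres of dimension at most $m$, then $\ed\fX\le\ed\fY+m$. Both hold object by object, so they also hold at a prime $p$. For rigidification we refer to \cite[Appendix A]{AOV}.

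\subsection{Vector bundles on gerbes.}

Let $\sG$ be a gerbe of finite type over $K$. Choose $x\in\sG(\bar K)$, and let $A=\Aut(x)$, with unipotent radical $U$. Coherent sheaves on $\sG$ are vector bundles, and they have finite length. The fibre $\sV_x$ of such a bundle is a representation of $A$, and $\Hom(\sV,\sV')\otimes_K\bar K=\Hom_A(\sV_x,\sV'_x)$.

\begin{lemma}\label{l:simple}
If $\sS$ is a simple object in the category of vector bundles on $\sG$, then $U$ acts trivially on $\sS_x$. The fibres of two non-isomorphic simple objects have no irreducible constituent in common.
\end{lemma}

\begin{proof}
The subspace $\sS_x^U\neq0$ is the socle of $\sS_{\bar K}$. It is stable under the Galois group, so it descends to a subbundle of $\sS$, which must be $\sS$. Thus fibres of simple objects are semisimple, and the second claim follows from the formula for $\Hom$.
\end{proof}

The next lemma extends the usual bound by a generically free representation \cite[4.11]{BF}.

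\begin{lemma}\label{l:upper}
Let $\sW$ be a vector bundle on $\sG$. Suppose that $U$ acts trivially on $\sW_x$ and that $A/U$ acts generically freely. Then $\ed_K\sG\le\rank\sW-\dim A/U$.
\end{lemma}

\begin{proof}
First, a gerbe with unipotent automorphism groups has exactly one isomorphism class of objects over each field. Indeed, the centre of its inertia descends to a vector group over the base field, for which $H^1$ and $H^2$ vanish. So rigidifying by this centre does not change the set of isomorphism classes, and we conclude by induction on the dimension.

The total space of $\sW$ has dimension $\rank\sW-\dim A$, and it becomes $[\sW_x/A]$ over $\bar K$. By hypothesis it has a dense open substack $\sW^\circ$ whose automorphism groups are unipotent of dimension $\dim U$. Let $\xi\in\sG(L)$. The fibre of $\sW^\circ$ over $\xi$ is a nonempty open subset of an affine space over the infinite field $L$. So $\xi$ lifts to $\xi'\in\sW^\circ(L)$. By the first paragraph, applied to the residual gerbe of $\xi'$, the object $\xi'$ descends to its field of moduli. Then so does $\xi$. By \eqref{e:dim} this field has transcendence degree at most $\rank\sW-\dim A+\dim U$.
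\end{proof}

\subsection{Specialisation.}

Let $Z$ be a group of multiplicative type. For finite $Z$ the results of this subsection are close to those of \cite[\S5]{BRV}.

\begin{lemma}\label{l:laurent}
If $\sG$ is a $Z$-gerbe over $K$, then $\ed_K\sG\le\ed_{K((t))}\sG_{K((t))}$.
\end{lemma}

\begin{proof}
For a field $M\supseteq K$ put $M_\infty=\bigcup_n M((t^{1/n}))$. By Puiseux's theorem, $M$ and $M_\infty$ have the same absolute Galois group. The Galois module $\overline{M_\infty}^{\,\times}$ is the product of $\bar M^\times$ with $t^{\QQ}$ and the group of principal units, and the last two factors are uniquely divisible. Hence $H^i(M,Z)=H^i(M_\infty,Z)$ for $i=1,2$. It follows that
\begin{equation}\label{e:puiseux}
\sG(M)\to\sG(M_\infty)\text{ is bijective on isomorphism classes.}
\end{equation}

Let $d$ be the right side of the asserted inequality, and let $\xi\in\sG(L)$. Then $\xi_{L((t))}$ descends to a field $K((t))\subseteq N\subseteq L((t))$ of transcendence degree at most $d$ over $K((t))$. The residue field $M\subseteq L$ of $N$ has $\trdeg_KM\le d$. The closure $R\subseteq L[[t]]$ of the valuation ring of $N$ is a complete discrete valuation ring with uniformiser $t$. Choose a coefficient field $\iota:M\to R$ containing $K$. Then $R=\iota(M)[[t]]$, and $\iota$ extends to an embedding $M_\infty\to L_\infty$ whose image contains $N$.

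By \eqref{e:puiseux} there is $\xi_0\in\sG(M)$ with $\iota^*\xi_0\cong\xi$ over $L_\infty$. The two maps $\iota$ and $M\subseteq L\subseteq L[[t]]$ agree modulo $t$. As $Z$ is smooth, Hensel's lemma shows that the two pullbacks of $\xi_0$ to $L[[t]]$ are isomorphic. So $(\xi_0)_L$ and $\xi$ become isomorphic over $L_\infty$. By \eqref{e:puiseux} they are isomorphic over $L$, and $\xi$ descends to $M$.
\end{proof}

\begin{proposition}\label{p:special}
Let $Z$ be defined over $k$, and let $\fX\to\fY$ be a $Z$-gerbe over a smooth connected $k$-stack. Suppose that the generic residual gerbe of $\fY$ is the spectrum $\eta$ of a field $F$. Then $\ed_K\fX_y\le\ed_F\fX_\eta$ for every $y\in\fY(K)$.
\end{proposition}

\begin{proof}
By \cite[6.3]{LMB}, $y$ lifts to a $K$-point of a scheme $S$ smooth over $\fY$. Completing $S_K$ at this point gives a flat morphism $\Spec R\to\fY$ extending $y$, with $R=K[[t_1,\dots,t_n]]$. Restriction $H^2(R,Z)\to H^2(K,Z)$ is bijective \cite[III.3.11]{Mi}, so $\fX_R\cong\fX_y\times_KR$. Put $K'=K((t_1))\cdots((t_n))\supseteq R$. The morphism $\Spec K'\to\fY$ is dominant, so it factors through $\eta$. Thus $(\fX_y)_{K'}\cong(\fX_\eta)_{K'}$. Applying \ref{l:laurent} $n$ times gives
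\[ \ed_K\fX_y\le\ed_{K'}(\fX_\eta)_{K'}\le\ed_F\fX_\eta . \qedhere \]
\end{proof}

\subsection{Diagonalisable bands.}\label{s:diag}

Suppose that a diagonalisable group $D$ maps centrally to the inertia of a stack $\fX$. Every quasi-coherent sheaf is then the direct sum of its parts of \emph{weight} $\chi$, on which $D$ acts through $\chi\in\widehat D$.

\begin{lemma}\label{l:rank}
Let $\fX$ be smooth, connected and of finite type over a field.
\begin{enumerate}
\item A vector bundle of weight $\chi$ on the generic gerbe extends to a coherent sheaf of weight $\chi$ on $\fX$.
\item Let $f:\fX'\to\fX$ be a morphism with $\fX'$ integral of finite type, and let $\sF$ be coherent on $\fX$. Then $\rank\sF=\sum_i(-1)^i\rank L_if^*\sF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the direct image of the bundle is the union of its coherent subsheaves \cite[15.4]{LMB}, and a large one of these will do. For (2), $\sF$ has a finite free resolution locally in the smooth topology.
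\end{proof}

Now let $\sG$ be a gerbe over $K$ banded by a diagonalisable group $Z$. For a character $\chi$ of $Z[p]$, let $i_{\sG}(\chi)$ be the greatest common divisor of the ranks of the vector bundles of weight $\chi$ on $\sG$. For $Z=\mu_p^s$ the formula below is the theorem of Karpenko and Merkurjev \cite[2.1, 3.1]{KM}. We deduce the general case from it and claim no novelty; compare \cite{Lo} and, for finite gerbes, \cite{Ya}.

\begin{proposition}\label{p:KM}
Each $i_{\sG}(\chi)$ is a power of $p$, and
\[ \ed_K(\sG;p)=\min_B\sum_{\chi\in B}i_{\sG}(\chi)-\dim Z, \]
where $B$ runs over the bases of $\widehat{Z[p]}=\widehat Z/p\widehat Z$. If $Z$ is finite, then $\ed_K\sG\le\sum_p\ed_K(\sG;p)$.
\end{proposition}

\begin{proof}
A character $\psi\in\widehat Z$ sends the class of $\sG$ to a class $\beta(\psi)\in\Br K$. The ranks of the vector bundles of weight $\psi$ are exactly the multiples of $\ind\beta(\psi)$. Multiplying $\psi$ by a suitable integer congruent to $1$ modulo $p$ replaces this index by its $p$-part. So $i_{\sG}(\chi)$ is a power of $p$, and it is the rank of a bundle $\sV_\chi$ of weight $\chi$.

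For a minimising basis $B$ put $\sV=\bigoplus_{\chi\in B}\sV_\chi$. The kernel $Z'$ of the action of $Z$ on $\sV$ meets $Z[p]$ trivially, so it is finite of order prime to $p$. Apply \ref{l:upper} to the rigidification of $\sG$ by $Z'$. It shows that any $\xi\in\sG(L)$ is an object of a $Z'$-gerbe over a subfield $K_0\subseteq L$ with $\trdeg_KK_0\le\rank\sV-\dim Z$. Let $L'$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $L$, and let $K_1$ be the algebraic closure of $K_0$ in $L'$. Both fields have pro-$p$ absolute Galois groups, so $H^1$ and $H^2$ of $Z'$ vanish over them. Hence $\xi_{L'}$ descends to $K_1$. This proves the upper bound in the formula.

If $Z$ is finite, it acts faithfully on the sum of the bundles $\sV$ over all $p$. So \ref{l:upper} gives the last assertion, once the formula is known.

For the lower bound, choose a vector bundle on $\sG$ on which $Z$ acts with kernel $Z[p]$. The generic gerbe $\sG'$ of its total space is a $Z[p]$-gerbe over a field $K'$. By \ref{l:rank}, applied to the zero section, $i_{\sG}(\chi)$ divides $i_{\sG'}(\chi)$. The morphism $\sG'\to\sG_{K'}$ is representable with fibres of dimension $\dim Z$. The theorem of Karpenko and Merkurjev for $\sG'$ now gives
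\[ \min_B\sum_{\chi\in B}i_{\sG}(\chi)\le\ed_{K'}(\sG';p)\le\ed_K(\sG;p)+\dim Z. \qedhere \]
\end{proof}

\section{Ranks of sheaves of given weight}

By Riemann--Roch, $e$ is the greatest common divisor of the Euler characteristics of the coherent sheaves on $X$. This is the invariant studied in \cite{ELW}.

\subsection{The Picard stack.}

Let $\fP=\Bun^0_{\Gm}$. It is a $\Gm$-gerbe over the Jacobian $J$ of $X$. For the universal curve and for totally degenerate curves its Brauer class is studied in \cite{MV,Ma}. We need a statement valid for every smooth curve.

\begin{lemma}\label{l:picard}
Let $\sF$ be a coherent sheaf on $\fP$ whose weight is prime to $p$. Then $e_p$ divides $\rank\sF$.
\end{lemma}

\begin{proof}
We may assume that $p$ divides $e$, and hence $g-1$. Let $\sL$ be the universal line bundle on $X\times\fP$. Its determinant of cohomology is a line bundle of weight $1-g$ on $\fP$. After twisting by a power of it, $\sF$ has weight $-d$ with $d>2g-2$ and $p\nmid d$.

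Let $X^{(d)}$ be the symmetric power. The addition map $q:X\times X^{(d-1)}\to X^{(d)}$ is finite and flat of degree $d$. The norm of $\sL$ along $q$ is a line bundle $\sL^{(d)}$ of weight $d$ on $X^{(d)}\times\fP$. So $\mathrm{pr}_2^*\sF\otimes\sL^{(d)}$ has weight $0$ and descends to a coherent sheaf $\mathscr K$ on $Y=X^{(d)}\times J$.

We compute $\chi(Y,\mathscr K)$ over $\bar k$. A base point of $X$ gives a section $\sigma:J\to\fP$. Then $(1\times\sigma)^*\sL^{(d)}$ is the pullback of the Poincar\'e bundle on $J^\vee\times J$ under the Abel--Jacobi map $X^{(d)}\to J\cong J^\vee$, which is a projective bundle. Its derived direct image on $J$ is therefore that of the Poincar\'e bundle. This is the skyscraper sheaf of length one at the origin, placed in degree $g$ \cite[\S13]{Mu}. The projection formula gives
\[ \chi(Y,\mathscr K)=(-1)^g\rank\sF . \]

Let $q':Y'=X\times X^{(d-1)}\times J\to Y$ be the map induced by $q$. The class $[q'_*\sO]-d$ is nilpotent in $K_0(Y)$, so $[q'_*\sO]$ is a unit in $K_0(Y)\otimes\ZZ_{(p)}$. By the projection formula, $q'_*:K_0(Y')\to K_0(Y)$ becomes surjective after tensoring with $\ZZ_{(p)}$. Every Euler characteristic on $Y'$ is divisible by $e$, because $Y'$ maps to $X$. Hence $\chi(Y,\mathscr K)\in e\ZZ_{(p)}$.
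\end{proof}

\subsection{Split groups.}

Let $G$ be split, connected and reductive with centre $Z$. Let $\chi$ be a nontrivial character of $Z[p]$.

\begin{lemma}\label{l:divides}
Let $\sG$ be a $Z$-gerbe over an extension of $k$, with a morphism $\sG\to\Bun_G$ that is the identity on $Z$. Suppose that $G$ is semisimple, or that the image lies in $\Bun_G^0$. Then $i_{\sG}(\chi)$ divides $e\,n(\chi)$.
\end{lemma}

\begin{proof}
Let $\sE$ be the $G$-bundle on $X\times\sG$, and $\pi$ the projection to $\sG$. Let $V$ be a representation of $G$ on which $Z[p]$ acts through $\chi$, and let $M$ be a coherent sheaf on $X$. The bundles $R^i\pi_*(\sE(V)\otimes M)$ have weight $\chi$. Under either hypothesis $\sE(V)$ has degree $0$. So the alternating sum of their ranks is $\dim V$ times the Euler characteristic of $M$. Now vary $V$ and $M$.
\end{proof}

\begin{proposition}\label{p:index}
Every vector bundle of weight $\chi$ on the generic gerbe of $\Bun_G^0$ has rank divisible by $e_p\,n(\chi)$.
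\end{proposition}

\begin{proof}
Let $T$ be a split maximal torus with Weyl group $W$. Choose an open substack of finite type in $\Bun_G^0$ containing the image of $f:\Bun_T^0\to\Bun_G^0$. By \ref{l:rank} the given bundle extends to a coherent sheaf $\sF$ of weight $\chi$ on it. Decompose the sheaves $L_if^*\sF$ by their weights $\lambda\in\widehat T$, and put
\[ r_\lambda=\sum_i(-1)^i\rank(L_if^*\sF)_\lambda . \]
Only weights restricting to $\chi$ occur. An element $w\in W$ acts on $\Bun_T^0$, and $f\circ w\cong f$. Hence $r_{w\lambda}=r_\lambda$, and \ref{l:rank} gives
\[ \rank\sF=\sum_{\lambda\in\widehat T/W}|W\lambda|\,r_\lambda . \]

Fix $\lambda$ restricting to $\chi$. The sum of the characters in $W\lambda$ is the character of a virtual representation of $G$ on which $Z[p]$ acts through $\chi$. So $n(\chi)$ divides $|W\lambda|$.

Since $\chi$ is nontrivial, $\lambda\notin p\widehat T$. Choose a cocharacter $\tau$ of $T$ with $\langle\lambda,\tau\rangle$ prime to $p$. It induces a morphism $\fP\to\Bun_T^0$, under which the derived pullbacks of a sheaf of weight $\lambda$ have weight $\langle\lambda,\tau\rangle$. By \ref{l:rank} and \ref{l:picard}, $e_p$ divides $r_\lambda$.
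\end{proof}

\section{The Main Results}

\subsection{Fields of moduli.}

Let $G$ be a reductive group over $k$. Fix a point of $\Bun_G$, with field of moduli $\kappa$ and residual gerbe $\sG$. Put $\Omega=\bar\kappa$ and choose $E\in\sG(\Omega)$. We use the notation $U$, $H$, $C$, $E_C$ of \ref{s:levi}. By \ref{l:rigid} we can choose the point $q$ there so that $H\subseteq G_\Omega$, and hence $C$, is defined over $\bar k$.

\begin{proposition}\label{p:moduli}
We have $\trdeg_k\kappa\le(g-1)\dim C+\dim Z(H)$.
\end{proposition}

\begin{proof}
Over $\bar k$, the morphism $\Bun_C\to\Bun_G$ sends $E_C$ to $E$. So $\trdeg_k\kappa\le\trdeg_{\bar k}\bar k(E_C)$. Since $\fc=\fg^H$, taking invariants in \eqref{e:isotypic} gives
\[ H^0(X_\Omega,E_C(\fc))=(\Lie\Aut(E))^H=\fu^H\oplus\Lie Z(H). \]
The sections in $\fu^H$ are nilpotent, because evaluation at any point of $E$ is a homomorphism from the unipotent group $U$ to $G_\Omega$. Apply \ref{c:nil} with $\mathfrak v=\fu^H$.
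\end{proof}

\subsection{Residual gerbes for adjoint groups.}

We keep the notation of the last subsection. Let $\nu$ be the cocharacter of \ref{l:slope}, with decomposition $\fg_\Omega=\fg_-\oplus\fg_0\oplus\fg_+$.

\begin{lemma}\label{l:descend}
There is a vector bundle on $\sG$ whose fibre at $E$ is the representation
\[ W'=(\fg_0\oplus\fg_+\oplus\fg_+)^{\oplus(g-1)}\oplus\fh \]
of $H$, with $U$ acting trivially.
\end{lemma}

\begin{proof}
The Lie algebra of the inertia of $\sG$ is a vector bundle. Its subbundle $\fu$ over $\Omega$ is Galois stable, being the Lie algebra of the unipotent radical. The quotient provides the summand $\fh$.

Let $\sE$ be the universal bundle on $X\times\sG$, and $\pi$ the projection to $\sG$. In the Grothendieck group of $\sG$ write
\[ -[R\pi_*\sE(\fg)]=\sum_{\sS}a_{\sS}[\sS],\qquad [R\pi_*(\sE(\fg)\otimes\omega_X)]=\sum_{\sS}b_{\sS}[\sS], \]
where $\sS$ runs over the simple objects. Let $V$ be an irreducible representation of $H$, and put $r_V=d_V=0$ if it does not occur in $\fg$. By \eqref{e:isotypic} and Riemann--Roch, its multiplicities in the fibres of these two classes are $(g-1)r_V-d_V$ and $(g-1)r_V+d_V$. If $r_V>0$ their sum is positive, so $V$ occurs in the fibre of some $\sS$.

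Suppose that $V$ occurs in the fibre of $\sS$, with multiplicity $c>0$. By \ref{l:simple} it occurs in no other simple object, so
\[ ca_{\sS}=(g-1)r_V-d_V,\qquad cb_{\sS}=(g-1)r_V+d_V . \]
Define
\[ w_{\sS}=\begin{cases} a_{\sS}+b_{\sS}&\text{if }a_{\sS}<b_{\sS},\\ a_{\sS}&\text{if }a_{\sS}=b_{\sS},\\ 0&\text{if }a_{\sS}>b_{\sS}.\end{cases} \]
Then $cw_{\sS}$ is $2(g-1)r_V$, $(g-1)r_V$ or $0$, according as $d_V$ is positive, zero or negative. In particular $w_{\sS}\ge0$. By \ref{l:slope} the three cases are those in which $V\otimes M_V$ lies in $\fg_+$, $\fg_0$ or $\fg_-$. So $\bigoplus\sS^{\oplus w_{\sS}}$ has fibre $(\fg_0\oplus\fg_+\oplus\fg_+)^{\oplus(g-1)}$, and $U$ acts trivially on it by \ref{l:simple}.
\end{proof}

\begin{proposition}\label{p:residual}
If $G$ is adjoint, then $\ed_\kappa\sG\le(g-1)(\dim G-\dim C)-\dim Z(H)$.
\end{proposition}

\begin{proof}
Since $g\ge2$, the group $H$ acts generically freely on $W'$ by \ref{l:free}. It then acts generically freely on $W'/W'^H$, which is a complement of $W'^H$ in $W'$. This is the fibre of a vector bundle on $\sG$, namely the quotient of the bundle in \ref{l:descend} by the subbundle spanned by its global sections. We have $\dim\fg_+=\dim\fg_-$. Also $\fc\subseteq\fg_0$, as $\nu$ takes values in $H$. Hence
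\[ \dim W'=(g-1)\dim G+\dim H,\qquad \dim W'^H=(g-1)\dim C+\dim Z(H). \]
Now apply \ref{l:upper}.
\end{proof}

\begin{corollary}\label{c:adjoint}
If $G$ is adjoint, then $\ed_k\Bun_G\le(g-1)\dim G$, and the generic point of each component has trivial automorphism group.
\end{corollary}

\begin{proof}
An object of $\sG$ has essential dimension at most $\trdeg_k\kappa+\ed_\kappa\sG$ over $k$. Adding \ref{p:moduli} and \ref{p:residual} gives the bound. At a generic point, \eqref{e:dim} gives $\trdeg_k\kappa=(g-1)\dim G+\dim\Aut(E)$. The bound forces $\Aut(E)$ to be finite, hence equal to $H$. Then $\dim C=\dim G$ by \ref{p:moduli}. So $H$ acts trivially on $\fg$, and $H=1$.
\end{proof}

\subsection{Essential dimension calculations.}

Let $G$ be a reductive group over $k$ whose centre $Z$ is the kernel of its action on $[\fg,\fg]$. This holds for all connected reductive groups, and for the orthogonal groups $\mathrm O_n$ with $n\ge3$. Then $Z$ is of multiplicative type and $G/Z$ is adjoint. Put
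\[ \Delta=(g-1)\dim G+\dim Z. \]
Let $\fB$ be a component of $\Bun_G$, and let $\overline{\fB}$ be its rigidification by $Z$. It is smooth and connected of dimension $\Delta$, and $\fB\to\overline{\fB}$ is a $Z$-gerbe. For $y\in\overline{\fB}(K)$ we write $\fB_y$ for the fibre.

\begin{lemma}\label{l:sandwich}
The generic residual gerbe of $\overline{\fB}$ is the spectrum $\eta$ of a field $F$ with $\trdeg_kF=\Delta$. Moreover
\[ \Delta+\ed_F\fB_\eta\le\ed_k\fB\le\Delta+\sup_{K,\,y}\ed_K\fB_y , \]
and the same inequalities hold at every prime $p$.
\end{lemma}

\begin{proof}
The morphism $\Bun_G\to\Bun_{G/Z}$ of smooth stacks is surjective on first order deformations, since $H^2$ vanishes on a curve. So it is smooth. Its kernel on automorphism groups consists of the maps from the curve to $Z$, and these are constant. Hence $\overline{\fB}\to\Bun_{G/Z}$ is smooth and representable, of relative dimension $\Delta-(g-1)\dim G/Z$. By \ref{c:adjoint}, the generic point of $\overline{\fB}$ has no automorphisms, and $\ed_k\overline{\fB}\le\Delta$. The first claim follows from \eqref{e:dim}.

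The image in $\overline{\fB}$ of any $\xi\in\fB(L)$ descends to some $y\in\overline{\fB}(K)$ with $\trdeg_kK\le\Delta$. Then $\xi$ is an object of $\fB_y$, which gives the upper bound. For the lower bound, $\fB_\eta$ is the generic residual gerbe of $\fB$. So any model in $\fB$ of an object of $\fB_\eta$ is itself an object of $\fB_\eta$, over a field containing $F$. Both arguments also apply after extensions of degree prime to $p$.
\end{proof}

The next theorem contains Theorem A.

\begin{theorem}\label{t:generic}
For every component $\fB$ of $\Bun_G$ we have
\[ \ed_k\fB=(g-1)\dim G+\dim Z+\ed_F\fB_\eta . \]
If $X(k)\neq\emptyset$, then $\ed_k\Bun_G=(g-1)\dim G+\dim Z+\ed_k(G,Z)$.
\end{theorem}

\begin{proof}
By \ref{p:special}, the two bounds in \ref{l:sandwich} agree. This proves the first formula. It also shows that $\ed_k\Bun_G-\Delta$ is the supremum of $\ed_K\fB_y$ over all $\fB$ and $y$.

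Restriction to a rational point gives a morphism $\Bun_G\to BG$, and constant bundles give a morphism $BG\to\Bun_G$. Both are the identity on $Z$, so they induce isomorphisms between fibres over the rigidifications. The fibres of $BG\to B(G/Z)$ are the gerbes $[P/G]$. So the gerbes $\fB_y$ are exactly the gerbes $[P/G]$, and the second formula follows.
\end{proof}

\begin{corollary}\label{c:examples}
Suppose that $X(k)\ne\emptyset$.
\begin{enumerate}
\item For $n\ge3$ we have $\ed_k\Bun_{\mathrm O_n}=(g-1)\binom n2+n_2$.
\item For $n\ge2$ we have $\ed_k\Bun_{\SL_n}=(g-1)(n^2-1)+1+c(n)$, where $c(n)$ is the largest canonical dimension of a Severi--Brauer variety of dimension $n-1$ over an extension of $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[4.1]{BRV}, the essential dimension of a $\mu_d$-gerbe with $d>1$ is one more than the canonical dimension of the associated Severi--Brauer variety. It equals the index when the index is a prime power. This gives (2). In (1) the Brauer classes that arise are those of the algebras of degree $n$ with an orthogonal involution. Their index divides $n_2$. Equality holds for a matrix algebra over a tensor product of generic quaternion algebras.
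\end{proof}

The conjecture of \cite{CKM} predicts that $c(n)=\sum_{p\mid n}(n_p-1)$. This holds when $n$ is a prime power, and it is proved in \cite{CKM} for $n=6$. We end with the proof of Theorem B.

\begin{theorem}\label{t:formula}
Let $G$ be split, connected and reductive. For every prime $p$,
\[ \ed_k(\Bun^0_G;p)=(g-1)\dim G+e_p\,m(G;p). \]
If $G$ is semisimple, then $\ed_k(\Bun_G;p)$ has the same value, and
\[ \max_p e_p\,m(G;p)\le\ed_k\Bun_G-(g-1)\dim G\le\sum_p e_p\,m(G;p). \]
In particular, if $Z$ is finite of order a power of $p$, then
\[ \ed_k\Bun_G=(g-1)\dim G+e_p\,m(G;p). \]
\end{theorem}

\begin{proof}
Let $\chi$ be a nontrivial character of $Z[p]$, and let $\sG$ be the generic gerbe of $\Bun_G^0$. By \ref{p:KM}, $i_{\sG}(\chi)$ is a power of $p$. By \ref{p:index} it is divisible by $e_p\,n(\chi)$, so $n(\chi)$ is a power of $p$ as well.

Let $\fB=\Bun_G^0$, or let $\fB$ be any component if $G$ is semisimple. For every $y$, the $p$-power $i_{\fB_y}(\chi)$ divides $e\,n(\chi)$ by \ref{l:divides}. So $i_{\fB_y}(\chi)\le e_p\,n(\chi)$, with equality for $\fB_y=\sG$. By \ref{p:KM},
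\[ \ed_K(\fB_y;p)\le e_p\,m(G;p)-\dim Z, \]
again with equality for $\fB_y=\sG$. Now \ref{l:sandwich} gives the assertions about essential dimension at $p$.

Let $G$ be semisimple. The lower bound for $\ed_k\Bun_G$ holds because $\ed_k\Bun_G\ge\ed_k(\Bun_G;p)$. The upper bound follows from \ref{l:sandwich} and the last assertion of \ref{p:KM}. If the order of $Z$ is a power of $p$, then $m(G;\ell)=0$ for all primes $\ell\ne p$, and the two bounds coincide.
\end{proof}

\end{document}
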